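\documentclass{article}
\usepackage{mathpazo,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\avg}{avg}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pl}{\mathsf{P}}
\newcommand{\Nu}{\mathsf{N}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\mass}[1]{\lVert #1\rVert_{\mathrm{var}}}
\newcommand{\parhead}[1]{\medskip\noindent\textbf{#1}\hskip 0.9em}

\title{Short Proofs of Three Implications of the Low-Degree Heuristic}
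\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hsieh, Kane, Kothari, Li, Mohanty, and Tiegel showed that a small low-degree advantage, followed by noise, forces closeness in total variation for three kinds of observation:
\begin{enumerate}
\item a permutation-invariant Boolean vector;
\item all symmetric polynomials of degree $O(\log n/\log\log n)$ in a Gaussian vector;
\item the signed count of a fixed connected subgraph in a Gaussian matrix.
\end{enumerate}
We derive all three theorems from one elementary sandwiching lemma. The Boolean theorem then takes half a page. The Gaussian theorems need, in addition, only hypercontractivity and Stein's identity. The bounds also improve: if the advantage is $\delta$, then in each case the distance is at most $\delta/2$ plus an error that does not depend on $\delta$.
\end{abstract}

\section{Introduction}

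The low-degree heuristic \cite{Hop18} predicts that if polynomials of small degree cannot tell a planted distribution $\Pl$ from a null distribution $\Nu$, then no efficient algorithm can do so once $\Pl$ is perturbed by noise. Its hypothesis is measured as follows.

\begin{definition}[Low-degree advantage]
The \emph{degree-$D$ advantage} of $\Pl$ over $\Nu$ is at most $\delta$ if every real polynomial $q$ of degree at most $D$ is $\Pl$-integrable and satisfies
\begin{equation}\label{eq:adv}
|\E_\Pl q-\E_\Nu q|\le \delta\sqrt{\Var_\Nu q}.
\end{equation}
\end{definition}

\parhead{What the hypothesis rules out.}
The prediction is false in general \cite{BHJK25,Mao26}, so one would like to know which tests it does cover. Hsieh, Kane, Kothari, Li, Mohanty, and Tiegel \cite{HKK26} gave three answers, each asserting that some statistic has nearly the same law under $\Nu$ and under the noisy version of $\Pl$. Later work treats planted subgraphs \cite{CL26a}, random lifts \cite{Yu26}, and the spectrum of a Gaussian matrix \cite{CL26b}. We know of no other proof of the three original theorems.

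The proofs in \cite{HKK26} use different machinery for each theorem. The first uses pointwise bounds on Krawtchouk polynomials and a truncation of $\Pl$. The second uses a net argument, the Carbery--Wright inequality, and three separate estimates for oscillatory integrals. The third uses a second-order Poincar\'e inequality, norm bounds for graph matrices, and an encoding argument for high moments. We show that none of these is needed.

\parhead{Bounded independence plus noise.}
When $\delta=0$ and $\Nu$ is uniform on the cube, the Boolean question is whether bounded independence plus noise \cite{HLV18} fools symmetric functions. Derksen, Ivanov, Lee, and Viola \cite{DILV24} proved this with error $O((e(1-\eps))^{D/4})$ at noise rate $\eps$. They note that the case $D\gtrsim\log n$ follows from work of Forbes and Kelley \cite{FK18}.

Our approach also comes from pseudorandomness. Sandwiching polynomials go back to Bazzi \cite{Baz09}. Smoothing a test in Fourier space and then Taylor expanding it is the method of \cite{KNW10,DKN10}. Gopalan, Kane, and Meka \cite{GKM15} reduced tests of an integer sum to characters by the discrete Fourier transform.

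\subsection{Our Results}

Throughout, \textbf{$\Pl$ has degree-$D$ advantage at most $\delta$ over $\Nu$}, and $\T\Pl$ is $\Pl$ after noise of rate $\eps\in(0,1]$ (Definition~\ref{def:noise}). Logarithms are natural.

\begin{theorem}\label{thm:bool}
Let $\Nu=\mathrm{Ber}(\gamma)^n$ with $\gamma\in(0,1)$, and let $\Pl$ be $S_n$-symmetric. Then
\[
\dtv(\Nu,\T\Pl)\le\frac\delta2+12\sqrt{n+1}\,\exp\Bigl(-\frac{\gamma(1-\gamma)\,\eps D}{1500}\Bigr).
\]
\end{theorem}

For $D\ge C_\gamma\eps^{-1}\log n$ the bound is $\delta/2+O(n^{-1/2})$. This implies the bound $O_\gamma((\delta+n^{-1/2})/\eps^2)$ of \cite[Theorem 1.1]{HKK26}.

\begin{remark}
The statements in \cite{HKK26} write $\delta$ for a bound on the \emph{squared} advantage $\chi^2_D$. The proof of their Theorem 1.1 uses it as in \eqref{eq:adv} (see their Lemma 4.4), and that is the only possible reading. Indeed, take $\gamma=\eps=1/2$, $n$ odd, and $d\Pl/d\Nu=1+n^{-1/4}\mathrm{Maj}$, where $\mathrm{Maj}$ is the $\pm1$-valued majority function. Then $\chi^2_D\le n^{-1/2}$, but the majority test shows $\dtv(\Nu,\T\Pl)=\Omega(n^{-1/4})$. For the two Gaussian theorems the distinction only changes an unspecified exponent, and our results imply both readings.
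\end{remark}

\parhead{Gaussian space.}
No symmetry of $\Pl$ is assumed in the next two theorems.

\begin{theorem}\label{thm:sym}
There are absolute constants $C,c>0$ with the following property. Let $\Nu=\cN(0,I_n)$ with $n\ge3$, and suppose
\[
1\le k\le\frac{\eps\log n}{C\log\log n},\qquad D\ge\frac{Ck^2}{\eps}\log\frac{2k}{\eps}.
\]
Then every list $\mathcal P$ of symmetric polynomials of degree at most $k$ satisfies
\[
\dtv\bigl(\mathcal P(\Nu),\mathcal P(\T\Pl)\bigr)\le\frac\delta2+e^{-c\eps D/k}+n^{-2/3}.
\]
\end{theorem}

This implies \cite[Theorem 1.2]{HKK26}. It also implies the full version, their Theorem 5.1, which gives the bound $e^{-\Omega(\eps D/k)}+O(\delta)^{\Omega(1)}k^{k/2}+n^{-1/2}$ when $D\ge Ck^2\eps^{-1}\log k\log(1/\eps)$. (We read those two logarithms as being at least $1$, since otherwise the condition on $D$ can be empty.)

\parhead{Subgraph counts.}
Fix a connected simple graph $\vartheta$ with $d\ge1$ edges. Identify a symmetric matrix with its vector $x$ of entries indexed by the edges of $K_n$; the diagonal plays no role. The signed count is $\chi_\vartheta(x)=\sum_S x^S$, where $S$ ranges over the edge sets of the copies of $\vartheta$ in $K_n$ and $x^S=\prod_{e\in S}x_e$.

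\begin{theorem}\label{thm:graph}
Let $\Nu$ be the standard Gaussian on $\R^{\binom n2}$, and let $D\ge d\log n$. Then
\[
\dtv\bigl(\chi_\vartheta(\Nu),\chi_\vartheta(\T\Pl)\bigr)\le\frac\delta2+O_\vartheta\bigl(\eps^{-1}n^{-\eps/600}\bigr).
\]
\end{theorem}

Theorems 1.3 and 6.1 of \cite{HKK26} assume $D\ge\log n\log\log n$ and give $O_\vartheta(\delta^{\alpha\eps^2}+n^{-\alpha\eps^2}+\operatorname{polylog}(n)/\sqrt n)$ for a small constant $\alpha$. They follow uniformly in $\eps$. Their bound is trivial if $\eps^2\log n\le1$, and otherwise our error term is $O_\vartheta(n^{-\eps/1200})$.

\section{Technical Overview}

\subsection{Background and Notation}

\begin{definition}[Noise]\label{def:noise}
Given $y\in\{0,1\}^n$, form $\tilde y$ by resampling each coordinate from $\mathrm{Ber}(\gamma)$ independently with probability $\eps$. In Gaussian space, let $\tilde y=\sqrt{1-\eps}\,y+\sqrt\eps\,g$. We write $\T\Pl$ for the law of $\tilde y$ when $y\sim\Pl$, and $\T u(y)=\E u(\tilde y)$ for a function $u$.
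\end{definition}

Here and below, $g$ and $g'$ are independent standard Gaussians of the appropriate dimension. We write $\|\cdot\|_q$ for the $L^q$ norm under the null distribution. The operator $\T$ preserves $\Nu$, contracts these norms, and does not increase the degree of a polynomial.

For a finite measure $\nu$ on $\R^k$, let $\hat\nu(\xi)=\int e^{i\ip{\xi,z}}d\nu(z)$. The total variation norm of a signed or complex measure is $\mass{\cdot}$, so that $\dtv(\mu,\nu)=\frac12\mass{\mu-\nu}$.

\subsection{Approximating the Test}

Fix a bounded test $f$ of a statistic $F$. We approximate the noisy test $\T[f\circ F]$ by a polynomial $q$, obtained by discarding the high frequencies of $f$ and Taylor expanding the rest. The pointwise error is bounded by a second polynomial $r$ of small norm. Since $q$ is close to a $[0,1]$-valued function, its standard deviation is at most about $1/2$, whatever its coefficients are. Applying \eqref{eq:adv} once to $q$ and once to $r$ finishes the proof.

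These are the only two uses of the hypothesis. We never condition $\Pl$ or estimate its tails, because atypical inputs are absorbed into $r$. What remains in each setting is a moment bound under $\Nu$ and a proof that noise damps high frequencies. On the cube both are immediate. In Gaussian space both come from Stein's identity.

Several ideas are retained from \cite{HKK26}: the split into low and high frequencies, the Hermite power sums and the two averages of conditional variances in Section~\ref{sec:sym}, and the conditional normal approximation in Section~\ref{sec:graph}. We use none of that paper's lemmas.

\section{Technical Preliminaries}

\subsection{The Sandwiching Lemma}

\begin{definition}
Let $m\ge2$ be even. A statistic $F$ with values in $\R^k$ is \emph{$m$-admissible} if its coordinates are polynomials of degree at most $D/m$ and
\[
\|\ip{\xi,F}\|_{2m}\le2\sqrt m\,|\xi|\qquad\text{for all }\xi\in\R^k.
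\]
We always write $R=\sqrt m/12$.
\end{definition}

\begin{lemma}[Sandwiching]\label{lem:main}
Let $F$ be $m$-admissible and let $f:\R^k\to[0,1]$ be measurable. Let $f_0(z)=\int e^{i\ip{\xi,z}}\,da(\xi)$, where $a$ is a complex measure on $\{|\xi|\le R\}$ with $\mass a\le A$. Suppose that $|\T[(f-f_0)\circ F]|\le b$ everywhere, for a polynomial $b$ of degree at most $D$. Then
\[
|\E_{\T\Pl}f(F)-\E_\Nu f(F)|\le\frac\delta2+6\bigl(A2^{-m}+\|b\|_2\bigr).
\]
\end{lemma}

\begin{proof}
We may assume $\delta\le2$. Put $u=\T[f\circ F]$, so that the left side is $|\E_\Pl u-\E_\Nu u|$. Define two polynomials of degree at most $D$:
\[
q=\operatorname{Re}\T\int\sum_{j<m}\frac{(i\ip{\xi,F})^j}{j!}\,da(\xi),
\qquad
r=b+\T\int\frac{\ip{\xi,F}^m}{m!}\,d|a|(\xi).
\]
For real $t$ we have $|e^{it}-\sum_{j<m}(it)^j/j!|\le t^m/m!$, so $|u-q|\le r$ everywhere. By admissibility and $m!\ge(m/e)^m$,
\[
\|r\|_2\le\|b\|_2+A\frac{(2\sqrt m\,R)^m}{m!}\le\|b\|_2+A2^{-m}.
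\]
Since $0\le u\le1$, we have $\sqrt{\Var_\Nu q}\le\frac12+\|r\|_2$. Applying \eqref{eq:adv} to $q$ and to $r$ gives
\[
|\E_\Pl u-\E_\Nu u|\le|\E_\Pl q-\E_\Nu q|+\E_\Pl r+\E_\Nu r
\le\delta\bigl(\tfrac12+\|r\|_2\bigr)+(2+\delta)\|r\|_2\le\frac\delta2+6\|r\|_2.\qedhere
\]
\end{proof}

This is all that Section~\ref{sec:bool} needs. For continuous statistics we use the following consequence, in which $\mu_y$ denotes the law of $F(\tilde y)$ for fixed $y$.

\begin{lemma}\label{lem:cont}
Let $F$ be $m$-admissible, let $b$ be a polynomial of degree at most $D$, and let $\eta\ge0$. Suppose that for every $y$ there is a finite measure $\nu_y$ with
\[
\mass{\mu_y-\nu_y}\le b(y),\qquad\int_{|\xi|>R}|\hat\nu_y(\xi)|^2\,d\xi\le\eta^2.
\]
Then $\dtv(F(\Nu),F(\T\Pl))\le\delta/2+12m^{k/2}(2^{-m}+\|b\|_2+\eta)$.
\end{lemma}

\begin{proof}
Let $Q=[-4\sqrt m,4\sqrt m]^k$. Markov's inequality gives $\Nu(F\notin Q)\le k4^{-m}\le m^{k/2}2^{-m}$. Up to this error, the distance is at most the supremum of $\E_\Nu f(F)-\E_{\T\Pl}f(F)$ over indicators $f$ of subsets of $Q$. For such an $f$, put
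\[
\hat f(\xi)=(2\pi)^{-k}\int f(z)e^{-i\ip{\xi,z}}dz,\qquad f_0(z)=\int_{|\xi|\le R}\hat f(\xi)e^{i\ip{\xi,z}}d\xi.
\]
By Plancherel, $\int|\hat f|^2\le(4\sqrt m/\pi)^k\le m^k$. By Cauchy--Schwarz,
\[
A:=\int_{|\xi|\le R}|\hat f|\le(2R\cdot4\sqrt m/\pi)^{k/2}\le m^{k/2}.
\]
Now $|f-f_0|\le1+A$, and $\hat\nu_y$ is square integrable. A second use of Plancherel therefore gives
\[
\Bigl|\int(f-f_0)\,d\mu_y\Bigr|\le(1+A)b(y)+\Bigl|\int_{|\xi|>R}\hat f\,\hat\nu_y\Bigr|\le m^{k/2}(2b(y)+\eta).
\]
The left side is $|\T[(f-f_0)\circ F](y)|$, so Lemma~\ref{lem:main} applies.
\end{proof}

\subsection{Gaussian Polynomials}

The orthonormal Hermite polynomials $h_\ell$ have leading coefficient $1/\sqrt{\ell!}$. They satisfy $h_\ell'=\sqrt\ell\,h_{\ell-1}$ and $\T h_\ell=(1-\eps)^{\ell/2}h_\ell$. We quote two standard facts.
\begin{itemize}
\item \emph{Hypercontractivity} \cite[Chapters 9 and 11]{OD14}. A polynomial $H$ of degree at most $d$ in standard Gaussians satisfies $\|H\|_q\le(q-1)^{d/2}\|H\|_2$ for $q\ge2$.
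\item \emph{Stein's equation} \cite[Lemma 2.4]{CGS11}. For continuous $f:\R\to[0,1]$, the equation $\psi'(z)-z\psi(z)=f(z)-\E f(g)$ has a $C^1$ solution with $|\psi'|\le2$.
\end{itemize}

The \emph{Stein kernel} of a polynomial $H$ of degree $d$ (see \cite{Cha09,NP12}) is the polynomial of degree at most $2d$ given by
\[
\tau_H=\ip{\nabla H,G},\qquad G(x)=\int_0^1\E_{g'}(\nabla H)\bigl(sx+\sqrt{1-s^2}\,g'\bigr)\,ds.
\]
If $H$ is a combination of Hermite polynomials of total degree exactly $\ell\ge1$, then $G=\nabla H/\ell$. By linearity, $\ip{x,G}-\operatorname{div}G=H-\E H$ for every $H$. Gaussian integration by parts then gives Stein's identity
\begin{equation}\label{eq:stein}
\E[(H-\E H)\psi(H)]=\E[\tau_H\psi'(H)]
\end{equation}
for every $C^1$ function $\psi$ whose derivative grows at most polynomially. In particular, $\E\tau_H=\Var H$. For a univariate $p$ of degree at most $k$, H\"older's inequality and hypercontractivity give
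\begin{equation}\label{eq:tau}
\|\tau_p\|_2\le\|p'\|_4^2\le3^{k-1}\|p'\|_2^2\le k3^{k-1}\Var p\le4^k\Var p.
\end{equation}

Parts (a) and (b) of the next lemma are standard \cite{NP12}. Part (c) is a variant of the Cauchy--Schwarz lower bounds on variance in \cite{Cac82}.

\begin{lemma}\label{lem:stein}
Let $H$ be a polynomial of degree at most $d$ in standard Gaussians, and let $\tau=\tau_H$.
\begin{enumerate}
\item[(a)] If $\E H=0$ and $m^d\|\tau-1\|_2\le1$ for an integer $m\ge2$, then $\|H\|_{2m}\le2\sqrt m$.
\item[(b)] For every $\sigma>0$, we have $\dtv(H,\cN(\E H,\sigma^2))\le2\E|\tau/\sigma^2-1|$.
\item[(c)] If $H$ is univariate with variance $v$, then $|\E e^{iH}|^2\le1-v/(1+16^dv)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $\E H=0$ throughout.

(a) Hypercontractivity gives $\|\tau\|_m\le2$. By \eqref{eq:stein} and H\"older's inequality,
\[
\|H\|_{2m}^{2m}=(2m-1)\E[\tau H^{2m-2}]\le4m\|H\|_{2m}^{2m-2}.
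\]

(b) Rescale so that $\sigma=1$. For $f$ and $\psi$ as in Stein's equation, \eqref{eq:stein} gives $\E f(H)-\E f(g)=\E[(1-\tau)\psi'(H)]$. Continuous tests $f$ determine the total variation distance.

(c) Assume $v>0$ and put $Z=H-i\tau$. Taking $\psi(z)=e^{iz}$ in \eqref{eq:stein} shows that $Z$ is orthogonal to the unit vector $e^{-iH}$ in $L^2$. Bessel's inequality for the constant function $1$ gives
\[
1\ge|\E e^{iH}|^2+\frac{|\E Z|^2}{\E|Z|^2}=|\E e^{iH}|^2+\frac{v^2}{v+\E\tau^2}.
\]
Now apply \eqref{eq:tau}.
\end{proof}

\section{Binomial Space: The Whole Vector}\label{sec:bool}

\begin{proof}[Proof of Theorem~\ref{thm:bool}]
The bound is trivial for $D<2$. Otherwise let $m\ge D/2$ be the largest even integer at most $D$. Put $W=\sum_jx_j$ and $F=(W-\gamma n)/\sqrt n$.

Let $x'$ be an independent copy of $x\sim\Nu$. The differences $x_j-x_j'$ are symmetric and bounded by $1$, so their moments are at most those of $g$. Hence $\|F\|_{2m}\le\|F(x)-F(x')\|_{2m}\le\|g\|_{2m}\le\sqrt{2m}$, and $F$ is $m$-admissible.

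Both $\Nu$ and $\T\Pl$ are symmetric, so their distance is attained by a $\{0,1\}$-valued test $f(F)$. Expand this test in the characters of $\mathbb Z_{n+1}$, as a function of $W$:
\[
f(F)=\sum_\theta a_\theta e^{i\theta\sqrt n\,F},\qquad\theta\in\tfrac{2\pi}{n+1}\mathbb Z\cap(-\pi,\pi].
\]
Parseval gives $\sum|a_\theta|^2\le1$, so $\sum|a_\theta|\le\sqrt{n+1}$. Let $f_0$ consist of the terms with $|\theta|\sqrt n\le R$.

For any fixed $y$, the coordinates of $\tilde y$ are independent bits whose means $p_j$ lie in $\{\eps\gamma,\,1-\eps(1-\gamma)\}$. Thus $p_j(1-p_j)\ge\beta:=\eps\gamma(1-\gamma)$, and
\[
|\T e^{i\theta W}(y)|=\prod_j\bigl(1-4p_j(1-p_j)\sin^2(\theta/2)\bigr)^{1/2}\le e^{-2\beta n\theta^2/\pi^2}.
\]
When $n\theta^2>R^2\ge D/288$, this is at most $e^{-\beta D/1500}$. So Lemma~\ref{lem:main} applies with $A=\sqrt{n+1}$ and the constant polynomial $b=\sqrt{n+1}\,e^{-\beta D/1500}$. Since $A2^{-m}\le b$, the theorem follows.
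\end{proof}

\section{Gaussian Space I: Symmetric Polynomials}\label{sec:sym}

\parhead{Notation.}
Let $h=(h_1,\dots,h_k)$ and $F(x)=n^{-1/2}\sum_{j=1}^nh(x_j)$, and write $p_\xi=\ip{\xi,h}$. The vector $F$ determines the first $k$ power sums of $x$, and hence every symmetric polynomial of degree at most $k$. It therefore suffices to prove Theorem~\ref{thm:sym} for $F$.

Let $m$ be the largest even integer at most $\min(D/k,\log^3n)$. For large $C$, the hypotheses force $n$ to be large. They also give $k/\eps\le\log n/(C\log\log n)$ and $(\log^3n)^k\le n^{3/C}$. Consequently,
\begin{equation}\label{eq:par}
k,\ \eps^{-1},\ 784^k,\ m^k\le n^{0.01}
\qquad\text{and}\qquad
m\ge\frac{Ck}{2\eps}\log\frac{2k}\eps.
\end{equation}

\parhead{Helper lemmas.}
For fixed $y$, split $F(\tilde y)$ into the independent parts
\[
X_y=n^{-1/2}\sum_{j\le k}h(\tilde y_j),\qquad Z_y=n^{-1/2}\sum_{j>k}h(\tilde y_j).
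\]
The second part makes the characteristic function small. The first makes it square integrable, which spares us from proving any decay as $|\xi|\to\infty$.

\begin{lemma}\label{lem:decay}
There is a polynomial $w\ge0$ of degree at most $8k$, with $\|w\|_2\le n^{-0.9}$, such that whenever $w(y)\le n^{-0.1}$,
\[
|\E e^{i\ip{\xi,Z_y}}|^2\le e^{-\eps|\xi|^2/8}+e^{-\sqrt n}\qquad\text{for all }\xi\in\R^k.
\]
\end{lemma}

\begin{lemma}\label{lem:density}
For every $y$ there is a subprobability measure $\lambda_y$ with $\mass{\mathrm{Law}(X_y)-\lambda_y}\le1/n$ and $\int|\hat\lambda_y|^2\le n^{O(k^2)}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
For a unit vector $\xi$, the Stein kernel of $\ip{\xi,F}$ is $\frac1n\sum_j\tau_{p_\xi}(x_j)$. It has mean $1$, and by \eqref{eq:tau} its standard deviation is at most $4^k/\sqrt n$. So $F$ is $m$-admissible by \eqref{eq:par} and Lemma~\ref{lem:stein}(a).

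Set $\nu_y=\lambda_y*\mathrm{Law}(Z_y)$ if $w(y)\le n^{-0.1}$, and $\nu_y=0$ otherwise. In both cases,
\[
\mass{\mu_y-\nu_y}\le b(y):=1/n+n^{0.1}w(y).
\]
Here $\deg b\le8k\le D$ and $\|b\|_2\le2n^{-0.8}$. Since $|\hat\lambda_y|\le1$ and $k\le\log n$, the two lemmas give
\[
\int_{|\xi|>R}|\hat\nu_y|^2\le\int_{|\xi|>R}e^{-\eps|\xi|^2/8}d\xi+n^{O(k^2)}e^{-\sqrt n}\le(16\pi/\eps)^{k/2}e^{-\eps R^2/16}+n^{-2}.
\]
By Lemma~\ref{lem:cont} and \eqref{eq:par},
\[
\dtv(F(\Nu),F(\T\Pl))\le\frac\delta2+(100m/\eps)^ke^{-\eps m/4608}+n^{-0.7}.
\]
Put $t=\eps m/k$, which is at least $\frac C2\log(2k/\eps)$. For large $C$ we have $\log(100m/\eps)=\log t+\log(100k/\eps^2)\le t/10^4$. The middle term is therefore at most $e^{-\eps m/10^4}$. This is at most $e^{-c\eps D/k}+1/n$, because $m\ge\frac12\min(D/k,\log^3n)$ and $\eps\ge1/\log n$.
\end{proof}

\subsection{Fourier Decay}

\begin{proof}[Proof of Lemma~\ref{lem:decay}]
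Write $\avg$ for the average over $k<j\le n$, and define
\[
w(y)=\sum_{\ell=1}^{4k}\bigl(\avg h_\ell(y_j)\bigr)^2.
\]
Hypercontractivity gives $\|w\|_2\le4k\cdot81^k/(n-k)\le n^{-0.9}$. Fix $y$ with $w(y)\le n^{-0.1}$. Expanding in Hermite polynomials and applying Cauchy--Schwarz, every univariate $u$ of degree at most $4k$ satisfies
\begin{equation}\label{eq:avg}
|\avg u(y_j)-\E u(g)|\le n^{-0.05}\|u\|_2.
\end{equation}

Fix $\xi\ne0$. The conditional variance $V=\T(p_\xi^2)-(\T p_\xi)^2$ is a nonnegative univariate polynomial of degree at most $2k$. It satisfies
\[
\E V(g)=\sum_{\ell=1}^k\bigl(1-(1-\eps)^\ell\bigr)\xi_\ell^2\ge\eps|\xi|^2,
\qquad
\|V\|_4\le\|p_\xi\|_8^2\le7^k|\xi|^2.
\]
Applying \eqref{eq:avg} to $V$ and $V^2$ gives $\avg V(y_j)\ge\eps|\xi|^2/2$ and $\avg V(y_j)^2\le2\cdot49^k|\xi|^4$.

Now $\ip{\xi,Z_y}$ is the sum of the independent terms $n^{-1/2}p_\xi(\tilde y_j)$. Each is a polynomial of degree at most $k$ in one standard Gaussian, with variance $v_j=V(y_j)/n$. The bounds above give
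\[
s_1:=\sum_{j>k}v_j\ge\frac{\eps|\xi|^2}4,\qquad s_2:=16^k\sum_{j>k}v_j^2\le\frac{2\cdot784^k|\xi|^4}n.
\]
By Lemma~\ref{lem:stein}(c) and Cauchy--Schwarz,
\[
|\E e^{i\ip{\xi,Z_y}}|^2\le\exp\Bigl(-\sum_{j>k}\frac{v_j}{1+16^kv_j}\Bigr)\le\exp\Bigl(-\frac{s_1^2}{s_1+s_2}\Bigr).
\]
Finally, $s_1^2/(s_1+s_2)\ge\frac12\min(s_1,s_1^2/s_2)\ge\min(\eps|\xi|^2/8,\sqrt n)$ by \eqref{eq:par}.
\end{proof}

\subsection{A Bounded Density}

The change of variables below is a familiar one for the moment curve; see, e.g., \cite{Chr98}.

\begin{proof}[Proof of Lemma~\ref{lem:density}]
The vector $(\tilde y_1,\dots,\tilde y_k)$ has density at most $\eps^{-k/2}$. Restrict its law to the set
\[
E=\{x\in\R^k:|x_i-x_j|>n^{-2}\text{ for all }i\ne j\}.
\]
Each difference $\tilde y_i-\tilde y_j$ is Gaussian with variance $2\eps$, so the mass removed is at most $k^2n^{-2}\eps^{-1/2}\le1/n$. Let $\lambda_y$ be the image of the restricted law under $\Psi(x)=n^{-1/2}\sum_{j\le k}h(x_j)$.

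The value $\Psi(x)$ determines the first $k$ power sums of $x_1,\dots,x_k$, and hence the multiset of these numbers. So $\Psi$ is at most $k!$-to-one. Since $h'_\ell$ has degree $\ell-1$, row operations reduce the Jacobian to a Vandermonde determinant:
\[
|\det\Psi'(x)|=n^{-k/2}\prod_{\ell=1}^k\frac{\ell}{\sqrt{\ell!}}\prod_{i<j}|x_i-x_j|\ge n^{-O(k^2)}\qquad\text{on }E.
\]
Thus $\lambda_y$ has a density bounded by $n^{O(k^2)}$. Its mass is at most $1$, so Plancherel gives the claim.
\end{proof}

\section{Gaussian Space II: Subgraph Counts}\label{sec:graph}

\parhead{Notation.}
Let $\vartheta$ have $v$ vertices and $d$ edges, and let $M=\Theta(n^v)$ be its number of copies in $K_n$. Put $F=\chi_\vartheta/\sqrt M$. Implicit constants in this section depend only on $\vartheta$, and we may assume that $n$ is large in terms of $\vartheta$.

A single variance estimate gives both the moment bound and the smoothing.

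\begin{lemma}\label{lem:grad}
Let $x,x'$ be jointly Gaussian vectors, each with law $\Nu$, with cross-covariance $\rho I$ for some $\rho\in[0,1]$. Then $\Gamma=\ip{\nabla F(x),\nabla F(x')}$ has mean $d\rho^{d-1}$ and variance $O(1/n)$, uniformly in $\rho$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Let $m$ be the largest even integer at most $\log n$. Since $F$ is multilinear and homogeneous, $\tau_F=|\nabla F|^2/d$. Lemma~\ref{lem:grad} with $\rho=1$ gives $\|\tau_F-1\|_2=O(n^{-1/2})$. So $F$ is $m$-admissible by Lemma~\ref{lem:stein}(a).

For fixed $y$, the polynomial $g\mapsto F(\sqrt{1-\eps}\,y+\sqrt\eps\,g)$ has Stein kernel
\[
\tau(y,g)=\eps\int_0^1\E_{g'}\Bigl\langle\nabla F\bigl(\sqrt{1-\eps}\,y+\sqrt\eps\,g\bigr),\,\nabla F\bigl(\sqrt{1-\eps}\,y+\sqrt\eps\,(sg+\sqrt{1-s^2}\,g')\bigr)\Bigr\rangle\,ds.
\]
When $y\sim\Nu$, the two arguments of $\nabla F$ are distributed as in Lemma~\ref{lem:grad} with $\rho=1-\eps+\eps s$. Taking means and norms over $(y,g)$, we get
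\[
\sigma^2:=\E\tau=1-(1-\eps)^d\ge\eps,\qquad\|\tau-\sigma^2\|_2=O(\eps n^{-1/2}).
\]
Let $\nu_y=\cN(\T F(y),\sigma^2)$. By Lemma~\ref{lem:stein}(b) and the AM--GM inequality, for every $y$,
\[
\mass{\mu_y-\nu_y}\le4\E_g|\tau/\sigma^2-1|\le b(y):=2n^{-1/2}+2n^{1/2}\,\E_g(\tau/\sigma^2-1)^2.
\]
The polynomial $b$ has degree at most $4d\le D$. Hypercontractivity gives
\[
\|b\|_2\le2n^{-1/2}+2n^{1/2}\|\tau/\sigma^2-1\|_4^2=O(n^{-1/2}).
\]
Moreover, $\int_{|\xi|>R}|\hat\nu_y|^2\le\int_{|\xi|>R}e^{-\eps\xi^2}d\xi\le\sqrt{\pi/\eps}\,e^{-\eps R^2}$. Lemma~\ref{lem:cont} now bounds the distance by
\[
\frac\delta2+O\Bigl(\sqrt m\,\bigl(2^{-m}+n^{-1/2}+\eps^{-1/4}e^{-\eps m/288}\bigr)\Bigr).
\]
Since $\sqrt m=O(\eps^{-1/2}e^{\eps m/576})$ and $m\ge\log n-2$, the error term is $O(\eps^{-1}n^{-\eps/600})$.
\end{proof}

\subsection{Concentration of the Gradient}

\begin{proof}[Proof of Lemma~\ref{lem:grad}]
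Summing over copies $S_1,S_2$ of $\vartheta$, we have
\[
\Gamma=\frac1M\sum_{S_1,S_2}\ \sum_{e\in S_1\cap S_2}x^{S_1\setminus e}\,(x')^{S_2\setminus e}.
\]
A term has mean $\rho^{d-1}$ if $S_1=S_2$, and mean $0$ otherwise. This gives $\E\Gamma=d\rho^{d-1}$.

Consider two terms, indexed by $(S_1,S_2,e)$ and $(S_3,S_4,e')$. Their covariance is $O(1)$. The pairs $(x_f,x'_f)$ are independent across edges $f$, so the covariance vanishes unless
\begin{enumerate}
\item[(i)] $S_1\cup S_2$ and $S_3\cup S_4$ share an edge, and
\item[(ii)] each edge of $S_1\cup S_2\cup S_3\cup S_4$ lies in at least two of the four copies.
\end{enumerate}
By (ii), each vertex of the union lies in at least two copies. We claim that some vertex lies in at least three.

Suppose not. If a vertex lies in both $S_1$ and $S_2$, then it lies in neither $S_3$ nor $S_4$. By (ii), every edge of $S_1$ at that vertex belongs to $S_2$, so its neighbors in $S_1$ also lie in both copies. Starting from an endpoint of $e$, connectivity shows that $S_1$ and $S_2$ have the same vertex set. That set then avoids $S_3$ and $S_4$, contradicting (i).

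The four copies have $4v$ vertices counted with multiplicity, so their union has at most $2v-1$ vertices. Only $O(n^{2v-1})$ pairs of terms contribute, and $\Var\Gamma=O(n^{2v-1}/M^2)=O(1/n)$.
\end{proof}

\begin{thebibliography}{BHJK25}

\bibitem[Baz09]{Baz09} L.~Bazzi. Polylogarithmic independence can fool DNF formulas. \emph{SIAM J. Comput.}, 38, 2009.

\bibitem[BHJK25]{BHJK25} R.-D.~Buhai, J.-T.~Hsieh, A.~Jain, and P.~K.~Kothari. The quasi-polynomial low-degree conjecture is false. In \emph{FOCS}, 2025.

\bibitem[Cac82]{Cac82} T.~Cacoullos. On upper and lower bounds for the variance of a function of a random variable. \emph{Ann. Probab.}, 10, 1982.

\bibitem[CGS11]{CGS11} L.~H.~Y.~Chen, L.~Goldstein, and Q.-M.~Shao. \emph{Normal Approximation by Stein's Method}. Springer, 2011.

\bibitem[Cha09]{Cha09} S.~Chatterjee. Fluctuations of eigenvalues and second order Poincar\'e inequalities. \emph{Probab. Theory Related Fields}, 143, 2009.

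\bibitem[Chr98]{Chr98} M.~Christ. Convolution, curvature, and combinatorics: a case study. \emph{Int. Math. Res. Not.}, 1998.

\bibitem[CL26a]{CL26a} X.~Chen and S.~Li. Rigorous low-degree implications for planted subgraph detection: noise and treewidth. arXiv:2608.06279, 2026.

\bibitem[CL26b]{CL26b} X.~Chen and S.~Li. Low-degree hardness rules out eigenvalue tests but not eigenvector tests. arXiv:2611.34728, 2026.

\bibitem[DILV24]{DILV24} H.~Derksen, P.~Ivanov, C.~H.~Lee, and E.~Viola. Pseudorandomness, symmetry, smoothing: I. arXiv:2405.13143, 2024.

\bibitem[DKN10]{DKN10} I.~Diakonikolas, D.~M.~Kane, and J.~Nelson. Bounded independence fools degree-2 threshold functions. In \emph{FOCS}, 2010.

\bibitem[FK18]{FK18} M.~A.~Forbes and Z.~Kelley. Pseudorandom generators for read-once branching programs, in any order. In \emph{FOCS}, 2018.

\bibitem[GKM15]{GKM15} P.~Gopalan, D.~M.~Kane, and R.~Meka. Pseudorandomness via the discrete Fourier transform. In \emph{FOCS}, 2015.

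\bibitem[HKK$^+$26]{HKK26} J.-T.~Hsieh, D.~M.~Kane, P.~K.~Kothari, J.~Li, S.~Mohanty, and S.~Tiegel. Rigorous implications of the low-degree heuristic. In \emph{STOC}, 2026. Numbering refers to arXiv:2601.05850.

\bibitem[HLV18]{HLV18} E.~Haramaty, C.~H.~Lee, and E.~Viola. Bounded independence plus noise fools products. \emph{SIAM J. Comput.}, 47, 2018.

\bibitem[Hop18]{Hop18} S.~B.~Hopkins. \emph{Statistical Inference and the Sum of Squares Method}. PhD thesis, Cornell University, 2018.

\bibitem[KNW10]{KNW10} D.~M.~Kane, J.~Nelson, and D.~P.~Woodruff. On the exact space complexity of sketching and streaming small norms. In \emph{SODA}, 2010.

\bibitem[Mao26]{Mao26} S.~Mao. The polynomial-time low-degree conjecture is false. arXiv:2607.20318, 2026.

\bibitem[NP12]{NP12} I.~Nourdin and G.~Peccati. \emph{Normal Approximations with Malliavin Calculus}. Cambridge University Press, 2012.

\bibitem[O'D14]{OD14} R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.

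\bibitem[Yu26]{Yu26} X.~Yu. Analysis of polynomial threshold functions on random regular graphs: computational complexity of detecting noisy random lifts. arXiv:2608.28539, 2026.

\end{thebibliography}
\end{document}
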